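\documentclass[aps,pra,amsmath,amssymb,twocolumn]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Complete multi-electron Greenberger-Horne-Zeilinger state analyzer
with lossy cavities:\\ a sharp threshold for near-deterministic operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a complete nondestructive Greenberger-Horne-Zeilinger (GHZ) state
analyzer for $N$ quantum-dot spins in microcavities with side leakage and
dipole decay. It has three properties. First, it has unit fidelity, and with
ideal external optics its heralded failure probability can be made arbitrarily
small for every $N$ once the cooperativity $C=g^2/(\kappa_s\gamma)$ reaches
$4+3\sqrt2\approx8.24$. The number of photons and auxiliary spins is
polynomial, and no lossless spin-spin gate is used. Second, this threshold is
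exact. Below it, the success probability of every error-free analyzer based on
single-photon scattering decays exponentially with $N$, even with the help of a
perfect quantum computer. Third, the scheme tolerates constant source,
transmission and detection losses at a higher, still finite, cooperativity. The
method is to probe each spin with a superposition of schedules, weighted so that
the loss of a photon completes the transfer of the spin state to an auxiliary
register.
\end{abstract}

\maketitle

\section{Introduction}

A measurement in the basis of Greenberger-Horne-Zeilinger (GHZ) states is the
central step of multiparty entanglement swapping, dense coding and quantum
repeaters. Pan and Zeilinger \cite{Pan} identified two of the photonic GHZ
states with linear optics, and the efficiency of such measurements is still
being improved \cite{Hoven}. For stationary qubits, one can use the
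spin-dependent scattering of a photon by a charged quantum dot (QD) in a
microcavity \cite{Hu,Bonato}. In 2012, Wei \emph{et al.} \cite{Wei} used it to
distinguish all $2^N$ GHZ states of $N$ electron spins nondestructively, with
$N$ photons and $3N-2$ scatterings. Their analyzer is deterministic when the
scattering is ideal. A nondestructive Bell measurement on two atoms has since
been demonstrated \cite{Welte}.

Real cavities lose photons. Error-heralded schemes turn imperfect scattering
into a detectable failure, and they give gates \cite{LiAolita,LiDeng} and
photonic Bell- and GHZ-state analyzers \cite{WangGY,LiNori} with nearly unit
fidelity. Repeated reflections raise the heralding probability at moderate
cooperativity \cite{Liu}. A lost photon, however, spoils the run, so the
efficiency of an analyzer built from such elements falls exponentially with $N$.
The failure probability of one element typically scales as $C^{-1/2}$, where $C$
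is the cooperativity \cite{GotoIchimura,Borregaard,Goto}. Recently, Nadarloo and
Gholami Ahangaran \cite{Budget}, extending a bound of Mitchison and Massar
\cite{MM}, found the exact limits on photon survival for a phase gate and a
router made from one emitter and arbitrary passive optics. There are known ways
to live with failing gates, but they do not cover an unknown state held by bare
spins. Cluster-state growth \cite{BK,DR} and loss-tolerant codes \cite{Varnava}
apply to states that are known or already encoded. Repeat-until-success gates
\cite{Lim} preserve their input only when no photon is lost, and brokering
\cite{Benjamin} needs a deterministic gate on the qubit to be protected.

In this paper, we show that a fixed, finite cooperativity suffices for
arbitrarily reliable GHZ-state analysis, and we find the smallest such value,
\begin{equation}
C_*=4+3\sqrt2 .
\end{equation}
First, for $C\ge C_*$, ideal external optics, and any $N\ge2$ and $\delta>0$,
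our analyzer performs the exact projective GHZ measurement with probability at
least $1-\delta$, and otherwise announces failure. Second, for $C<C_*$ no
scattering protocol can do this, and the success probability of an error-free
one is exponentially small in $N$. Third, the construction also works with lossy
optics, under a condition that is independent of $N$ and $\delta$. The optical
elements and the cluster-state methods of Sec.~\ref{model} are known. To our
knowledge, the transfer procedure of Secs.~\ref{three} and \ref{multi} and the
bound of Sec.~\ref{bound} are new.

\section{Physical model}\label{model}

Each spin belongs to a singly charged QD in a double-sided cavity, as in
Ref.~\cite{Wei}. We write $\ket0=\ket\uparrow$, $\ket1=\ket\downarrow$ and
$\bar b=1-b$, and $X,Y,Z$ are the Pauli operators. A photon with angular
momentum $s_z=+1$ sees a coupled (hot) cavity for $\ket0$ and an uncoupled
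(cold) one for $\ket1$. For $s_z=-1$ the roles are exchanged. In the
weak-excitation limit, the transmission and reflection amplitudes at frequency
$\omega$ are $-\kappa/(\zeta+\kappa)$ and $\zeta/(\zeta+\kappa)$ \cite{Hu},
where $\zeta$ takes the cold and hot values
\begin{gather}
\zeta_c=\frac{\kappa_s}{2}+i(\omega_c-\omega),\qquad
\zeta_h=\zeta_c+\chi,\nonumber\\
\chi=\frac{g^2}{\gamma/2+i(\omega_X-\omega)} .
\end{gather}
Here $g$ is the coupling strength, $\omega_c$ and $\omega_X$ are the cavity and
trion frequencies, and $\kappa$, $\kappa_s$ and $\gamma$ are the mirror,
side-leakage and dipole decay rates. All are positive, and
$C=g^2/(\kappa_s\gamma)$.

For each $s_z$, the difference of the two incident modes does not enter the
cavity. Their sum, which can be addressed through a balanced beam splitter,
returns with amplitude
\begin{equation}\label{amp}
a_{h,c}=\frac{\zeta_{h,c}-\kappa}{\zeta_{h,c}+\kappa}.
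\end{equation}
Otherwise the photon is lost. The cavity field leaks sideways at rate
$\kappa_s$, and in the hot case it also decays through the dipole at rate
$2\,{\rm Re}\,\chi$. The normalized reservoir states left by a loss in the two
cases therefore have an overlap of modulus
\begin{equation}\label{overlap}
s=\sqrt{\frac{\kappa_s}{\kappa_s+2\,{\rm Re}\,\chi}} .
\end{equation}
The reservoirs are unobserved, and those of different decay channels,
frequencies and $s_z$ are independent. We keep the other idealizations of
Ref.~\cite{Wei}. Photons scatter one at a time, and the selection rules are
exact, so scattering and loss conserve $Z$. Single-spin rotations between
scatterings are exact, idle spins do not decohere, and there are no dark counts.
By \emph{ideal optics} we mean perfect single-photon sources and
number-resolving detectors, with lossless linear elements and delay lines. The
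cavities are always lossy, including those of the auxiliary spins.

Our analyzer uses resonant photons, $\omega=\omega_c=\omega_X$, with $s_z=+1$.
An external mirror of real reflection amplitude $\rho$ changes $a$ into
$(a-\rho)/(1-\rho a)$, which replaces $\kappa$ by $\kappa(1+\rho)/(1-\rho)$ in
Eq.~(\ref{amp}). We may thus take the matched value
$\kappa=\sqrt{\zeta_h\zeta_c}$ \cite{GotoIchimura,Goto,Budget}. Since
$\zeta_h=(1+4C)\zeta_c$, a returning photon then applies $\sqrt\eta\,Z$ to the
spin, with
\begin{equation}\label{eta}
\eta=\left(\frac{\sqrt{1+4C}-1}{\sqrt{1+4C}+1}\right)^2 .
\end{equation}
The condition $C\ge C_*$ is equivalent to $\eta\ge1/2$.

Now send a photon to a matched cavity with amplitude $1/\sqrt{1+\eta}$ and along
an empty arm with amplitude $\sqrt{\eta/(1+\eta)}$, and recombine the arms on a
balanced beam splitter. The two output amplitudes are proportional to $I\pm Z$.
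The photon leaves by path $b=0,1$ with the operator $\sqrt\nu\,\pr b$, where
$\nu=2\eta/(1+\eta)$. This is a router. Repeating it until a photon is detected
gives a projective measurement of the spin.

The basic operation of our scheme, called a \emph{probe}, involves a control
spin and a target spin. A photon is routed by the control. Path 1 visits the
cavity of the target and path 0 does not. The paths are then recombined on a
balanced beam splitter in front of two detectors. The target receives $P=Z$, or
$P=X$ if Hadamard rotations are applied to it before and after. A click gives
\begin{equation}\label{click}
\sqrt\tau\,\pr0\otimes I+\sqrt\mu\,\pr1\otimes P ,
\end{equation}
once the sign that depends on the detector is corrected on the control. If $\xi$
is the combined source, transmission and detection efficiency, then
\begin{equation}\label{lossy}
\tau=\xi\nu,\qquad \mu=\xi\nu\eta .
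\end{equation}
If there is no click, we measure $Z$ on the control. For the result 0, no light
has reached the target. For the result 1, we also measure the target in the
eigenbasis $\{\ket{m_P}\}_{m=0,1}$ of $P$. The corresponding operators are
\begin{equation}\label{noclick}
\sqrt{1-\tau}\,\bra0\otimes I,\qquad \sqrt{1-\mu}\,\bra1\otimes\bra{m_P}.
\end{equation}
The second form holds wherever the photon was lost. Indeed, the probe conserves
both measured observables, and on $\ket1\ket{m_P}$ it gives no click with
probability $1-\mu$.

Attenuating path 0 until $\tau=\mu$ turns the probe into a heralded
controlled-$Z$ (CZ) gate, whose failure can be completed to a $Z$ measurement of
both spins. This allows us to use two published results.

(a) With such a gate of any fixed success probability, and single-qubit
operations, a square cluster state can be prepared at an expected cost
polynomial in its size \cite{BK,DR}.

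(b) Any circuit of one-qubit and controlled-NOT gates can be run exactly, by
adaptive single-qubit measurements, on a cluster of polynomial size. At each
stage its qubits reside on unmeasured sites, up to known Pauli operators, and
the rest of the circuit can be chosen afterwards \cite{RB}.

We can therefore prepare any efficiently preparable state of auxiliary spins,
detach some of them to serve as controls, and later process the others without
failure. The bonds joining those others to the unused cluster commute with the
probes. The $N$ \emph{data spins}, which hold the unknown state, are not part of
the cluster. Bringing their state into it is the problem we have to solve.

We also need a standard way to copy the $Z$ value of an auxiliary spin $c$ onto
a fresh qubit $F$. Let the circuit attach several spins in $\ket+$, called
leaves, to $c$ by CZ gates. Prepare $F$ in $\ket+$ and attempt a heralded CZ gate
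between $F$ and a leaf. On success, measure $X$ on the leaf. This applies
$(I\pm Z_cZ_F)/2$, that is, $\ket b_c\to\ket b_c\ket b_F$ up to a known flip. On
failure, measure $Z$ on the leaf, reset $F$, and take the next leaf. Unused
leaves are also measured in $Z$. These $Z$ measurements give $c$ only known
signs. The probability of running out of leaves is exponentially small in their
number.

With ideal optics, $F$ may be the path qubit of a photon. Its path 1 visits the
cavity of the leaf and its path 0 is attenuated by $\sqrt\eta$. Its survival is
then heralded by linear-optical teleportation with a heralded Bell pair
\cite{KLM}, since the partial Bell measurement registers two photons only if $F$
is present. Each control can thus be given, in advance, a stored photon that is
already routed. The probe then has
\begin{equation}\label{ideal}
\tau=1,\qquad\mu=\eta .
\end{equation}
All these preparations precede any contact with the data spins, and they are
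repeated until they succeed.

\section{Complete three-electron-spin GHZ-state analyzer}\label{three}

We first show the mechanism for three data spins, with ideal optics and at most
two probes per spin. The states to be distinguished are
\begin{equation}
\ket{\psi^\pm_{i_2i_3}}=
\frac{\ket{0\,i_2i_3}\pm\ket{1\,\bar i_2\bar i_3}}{\sqrt2}.
\end{equation}
For each data spin we prepare a three-level \emph{index}, held by auxiliary
spins, and two controls $c_0,c_1$ in the state
\begin{equation}
\frac{\ket0\ket{11}+\sqrt\eta\,\ket1\ket{01}+\sqrt2\,\eta\,\ket2\ket{00}}
{\sqrt W},
\end{equation}
where $W=1+\eta+2\eta^2$. Let $\ket\psi$ be the state of the data spin. By
linearity, what follows also holds when it is entangled with other systems.
Controls and stored photons that are no longer needed are measured in the $X$
basis. This only puts known signs on the index states, so we omit them.

(i) Probe the data spin with $c_0$ and $P=Z$. If there is no click, the transfer
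fails. A click leaves
\begin{equation}
\frac{\sqrt\eta\,\ket0Z\ket\psi+\sqrt\eta\,\ket1\ket\psi
+\sqrt2\,\eta\,\ket2\ket\psi}{\sqrt W}.
\end{equation}

(ii) Probe it with $c_1$ and $P=X$. If there is no click, the data spin is
measured in the $X$ basis. For the result $\pm$, Eq.~(\ref{noclick}) leaves the
index in
\begin{equation}\label{saved}
\sqrt{\frac{\eta(1-\eta)}{W}}\,
\big(\langle\mp|\psi\rangle\ket0+\langle\pm|\psi\rangle\ket1\big).
\end{equation}
Although the photon is lost, the index now holds both amplitudes of $\ket\psi$.
The reservoir cannot tell whether branch 0 or branch 1 sent the photon, and the
two branches have equal weight. A click leaves instead
\begin{equation}
\frac{\eta}{\sqrt W}
\big(\ket0XZ\ket\psi+\ket1X\ket\psi+\sqrt2\,\ket2\ket\psi\big).
\end{equation}

(iii) After two clicks, measure $Z$ on the data spin. The result $m$ leaves
\begin{equation}\label{last}
\eta\sqrt{\frac2W}\left(\langle\bar m|\psi\rangle
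\frac{(-1)^{\bar m}\ket0+\ket1}{\sqrt2}+\langle m|\psi\rangle\ket2\right),
\end{equation}
which again encodes $\ket\psi$ exactly. Table~\ref{tab} lists the outcomes.

\begin{table}
\caption{Outcomes of the two-probe transfer of one spin.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
Step (i) & Step (ii) & Probability & Result\\ \hline
no click & --- & $(1-\eta)/W$ & failure\\
click & no click & $2\eta(1-\eta)/W$ & Eq.~(\ref{saved})\\
click & click & $4\eta^2/W$ & Eq.~(\ref{last})
\end{tabular}
\end{ruledtabular}
\end{table}

When all three transfers succeed, we decode each index into one qubit inside the
cluster. We apply controlled-NOT gates from the first qubit to the others and a
Hadamard gate to the first, and measure all of them. The first result gives the
sign and the others give $i_2,i_3$.

Finally, we restore the identified state. We copy an auxiliary spin in $\ket+$
onto each data spin, as in Sec.~\ref{model}, and measure it in the $X$ basis.
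This gives a GHZ state, which Pauli rotations turn into the identified one. The
state is now known, so this step is repeated if the leaves run out. The
measurement followed by the preparation has the operator
$\pr{\psi^\pm_{i_2i_3}}$. It is therefore the ideal nondestructive measurement,
also for superpositions and for entanglement swapping. Its success probability
is $[1-(1-\eta)/W]^3$.

\section{Complete multi-electron-spin GHZ-state analyzer}\label{multi}

The last two paragraphs apply unchanged to the $N$-spin states
\begin{equation}
\ket{\Psi_i^\pm}=
\frac{\ket{0\,i_2\cdots i_N}\pm\ket{1\,\bar i_2\cdots\bar i_N}}{\sqrt2}.
\end{equation}
It remains to make the transfer of one spin arbitrarily reliable. Only the first
probe was dangerous above. We now let the branches that have already been probed
protect ever larger new branches, so that the first branch needs only a tiny
share of the total weight. We treat general $0<\tau\le1$ and $0<\mu<1$, and show
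that this works whenever
\begin{equation}\label{cond}
\mu+\mu^2+\tau\mu^2\ge1 .
\end{equation}
For ideal optics, Eq.~(\ref{cond}) reads $(2\eta-1)(\eta+1)\ge0$, that is,
$C\ge C_*$.

Take rounds $t=0,\ldots,T$, with $P_t=Z$ for even $t$ and $P_t=X$ for odd $t$.
The index and the controls $c_0,\ldots,c_T$ start in
\begin{equation}\label{Omega}
\ket\Omega=\frac1{\sqrt W}\sum_{k=0}^T\sqrt{w_k}\,\ket k
\ket{b_{k0}\cdots b_{kT}},
\end{equation}
where $W=\sum_kw_k$. Here $b_{kt}=1$ if $t=k$, or if $t>k$ and $t-k$ is not a
multiple of 3. Otherwise $b_{kt}=0$. To define the weights, put $x_1=\mu$,
$y_1=z_1=0$, $f_t=x_t+y_t$ and
\begin{equation}\label{rec}
x_{t+1}=\mu f_t+\tau z_t,\quad y_{t+1}=\mu x_t,\quad z_{t+1}=\mu y_t .
\end{equation}
Then $w_0=1$ and $w_t=\tau^{-t}f_t$ for $t\ge1$. The index needs
$\lceil\log_2(T+1)\rceil$ qubits, so $\ket\Omega$ and any unitary on the index
have exact circuits of size polynomial in $T$. The use of a superposition of
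shifted patterns, with failure confined to an end term, is reminiscent of the
teleportation ancilla of Ref.~\cite{KLM}.

An \emph{attempt} runs as follows. In round $t<T$ we probe the data spin with
$c_t$ and $P_t$. After a click we go to the next round. Otherwise we make the
measurements of Eq.~(\ref{noclick}) and stop. In round $T$ we send no photon and
make those measurements directly, so the factors $\sqrt{1-\tau}$ and
$\sqrt{1-\mu}$ are absent.

By Eq.~(\ref{click}), the unnormalized state on reaching round $t$ is
\begin{equation}
\frac1{\sqrt W}\sum_k\sqrt{w_{kt}}\,\ket k\ket{b_{k0}\cdots b_{kT}}\,
Q_{kt}\ket\psi .
\end{equation}
Here $Q_{kt}=P_{t-1}^{\,b_{k,t-1}}\cdots P_0^{\,b_{k0}}$, and $w_{kt}$ is $w_k$
multiplied by $\mu$ for each earlier round $u$ with $b_{ku}=1$ and by $\tau$ for
each other earlier round. For $k\ge t$ we have $Q_{kt}=I$, and $w_{tt}=f_t$ for
$t\ge1$. For $k<t$, up to a known phase,
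\begin{equation}\label{cycle}
Q_{kt}=\begin{cases}
P_{t-1},& t-k\equiv1\pmod 3,\\
Y,& t-k\equiv2\pmod 3,\\
P_t,& t-k\equiv0\pmod 3 .
\end{cases}
\end{equation}
This follows by induction from $Q_{k,k+1}=P_k$, because $P_tP_{t-1}\propto Y$,
$P_tY\propto P_{t+1}$, and the third class is not probed.

The total weights $\sum w_{kt}$ of the three classes are $x_t$, $y_t$ and $z_t$.
Indeed, this holds for $t=1$. A click moves the first class into the second and
the second into the third, each with a factor $\mu$. The new first class
consists of branch $t$, with weight $\mu f_t$, and the old third class, with
weight $\tau z_t$. This is Eq.~(\ref{rec}). Consequently, in each round $t\ge1$
the branches with $b_{kt}=1$ form two groups of the \emph{same} weight $f_t$.
One is branch $t$, with $Q_{tt}=I$. In the other, every $Q_{kt}$ anticommutes
with $P_t$.

An attempt can end in three ways.

(i) The control is found in $\ket0$. We measure the index, obtain $k$, and undo
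the Pauli operator $Q_{kt}$. The data spin is exactly restored, and we begin a
new attempt with a fresh copy of $\ket\Omega$.

(ii) The control is found in $\ket1$ in a round $t\ge1$, and the data spin is
found in $\ket{m_P}$, with $P=P_t$. For an anticommuting $Q_{kt}$, the vector
$\bra{m_P}Q_{kt}$ equals $\bra{\bar m_P}$ up to a known phase. After the other
controls are measured in the $X$ basis and the signs are corrected, the map from
the data spin to the index is
\begin{equation}\label{iso}
\sqrt{\frac{(1-\mu)f_t}{W}}\,
\big(\ket t\bra{m_P}+\ket\beta\bra{\bar m_P}\big),
\end{equation}
without the factor $1-\mu$ if $t=T$. Here $\ket\beta$ is a known unit vector in
the span of $\ket0,\ldots,\ket{t-1}$. The operator in parentheses is an
isometry, so the transfer is exact.

(iii) The control is found in $\ket1$ in round 0. The transfer fails.

The probabilities of (iii) and (ii) are independent of the data, and they are
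\begin{equation}
p_f=\frac{1-\mu}{W},\qquad
p_s=\frac2W\Big[(1-\mu)\sum_{t=1}^{T-1}f_t+f_T\Big].
\end{equation}
If attempts are repeated until one of these occurs, the failure probability is
\begin{equation}\label{deltaT}
\delta_T=\frac{p_f}{p_f+p_s}
=\Big[1+2\sum_{t=1}^{T-1}f_t+\frac{2f_T}{1-\mu}\Big]^{-1}.
\end{equation}

To bound it, eliminate $y_t$ and $z_t$ from Eq.~(\ref{rec}):
\begin{equation}
x_{t+1}=\mu x_t+\mu^2x_{t-1}+\tau\mu^2x_{t-2}\qquad(t\ge3),
\end{equation}
with $x_1=\mu$, $x_2=\mu^2$ and $x_3=2\mu^3$. Let $\Lambda$ be the positive
solution of $\mu/\Lambda+\mu^2/\Lambda^2+\tau\mu^2/\Lambda^3=1$.
Equation~(\ref{cond}) gives $\mu\ge1/2$ and $\Lambda\ge1$, with $\Lambda>1$ if
it is strict. The inequality $x_t\ge\mu^3\Lambda^{t-3}$ holds for $t=1,2,3$, and
hence for all $t$ by induction. Since $f_t\ge x_t$,
\begin{equation}\label{decay}
\delta_T\le\frac{4}{\sum_{t=1}^T\Lambda^{t-3}} .
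\end{equation}
Thus $\delta_T\le4\Lambda^{3-T}$ decreases exponentially when Eq.~(\ref{cond})
is strict, and $\delta_T\le4/T$ when it is an equality.

The cluster is finite and is prepared beforehand, so we must also limit the
number of attempts. From $W\le\tau^{-T}(1+\sum_{t=1}^Tf_t)$ we get
$p_f+p_s\ge(1-\mu)\tau^T$. Choose the smallest $T\ge1$ with
$\delta_T\le\delta/(2N)$, and supply each data spin with
\begin{equation}
\left\lceil\frac{\ln(2N/\delta)}{(1-\mu)\tau^T}\right\rceil
\end{equation}
copies of $\ket\Omega$. They run out with probability at most $\delta/(2N)$, and
we count this as a failure. All $N$ transfers then succeed with probability at
least $1-\delta$.

We have obtained the following result. \emph{Under Eq.~(\ref{cond}), for every
$N\ge2$ and $0<\delta<1$, the analyzer performs the exact projective measurement
$\{\pr{\Psi_i^\pm}\}$ with an input-independent probability of at least
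$1-\delta$, and otherwise announces failure.}

If Eq.~(\ref{cond}) is strict, then $T=O(\log(N/\delta))$. By (a) and (b), the
expected number of photons and auxiliary spins is then polynomial in $N$ and
$1/\delta$. With ideal optics and $C>C_*$ it is polynomial in $N$ and
$\log(1/\delta)$, since $\tau=1$. With ideal optics and $C=C_*$ we have
$T=O(N/\delta)$, and the cost is polynomial in $N$ and $1/\delta$.

\section{Optimality of the threshold}\label{bound}

We now let $C<C_*$ and consider an arbitrary analyzer. It may contain a
noiseless quantum computer of any size. It acts on the data spins by classically
controlled single-spin rotations and projective measurements, and by any number
of single-photon scatterings described by Eqs.~(\ref{amp}) and (\ref{overlap}),
with any $\kappa$. Each photon may be entangled with the apparatus and be in any
superposition of frequencies, polarizations, paths and the vacuum. All choices
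may be adaptive, and the data may be destroyed.

Let $P_{\rm r}$ and $P_{\rm w}$ be the probabilities of a right and a wrong
answer for a uniformly random GHZ state. The analyzer may also give no answer.
We shall prove that
\begin{equation}\label{converse}
P_{\rm r}-P_{\rm w}\le(1-\theta_0)^n,\qquad n=2\lfloor N/2\rfloor,
\end{equation}
where
\begin{equation}
\theta_0=\frac{(1-\epsilon_0)^2}{72},\qquad
\epsilon_0=\max\Big\{\frac12,\frac{\eta}{1-\eta}\Big\}<1 .
\end{equation}
The proof constructs a quantity that starts at $(1-\theta_0)^n$, never
increases, and finally bounds $P_{\rm r}-P_{\rm w}$. It suffices to treat
protocols of bounded length, since any other is a limit of its truncations.

\emph{Step 1: the scattering parameters.} For a given photon mode, survival
applies $A={\rm diag}(a_0,a_1)$ to the spin, where $\{a_0,a_1\}=\{a_h,a_c\}$.
Put $\ell=I-A^\dagger A={\rm diag}(\ell_0,\ell_1)$ and
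$d=|1-a_0^*a_1|/\sqrt{\ell_0\ell_1}$. This is the invariant that appears in
Refs.~\cite{MM,Budget}. Using Eq.~(\ref{amp}) and
$|\chi|^2=2C\kappa_s{\rm Re}\,\chi$, we find
\begin{equation}
d^2=\frac{|\kappa_s+\chi|^2}{\kappa_s(\kappa_s+2\,{\rm Re}\,\chi)}
=1+C(1-s^2).
\end{equation}
Since $s^2\ge1/(1+4C)$, we have
$d\le(1+2C)/\sqrt{1+4C}=(1+\eta)/(1-\eta)$. Also,
$d-1\le(d^2-1)/2\le C(1-s)$, and $C<9$. Hence $\epsilon=(d-1)/2$ satisfies
\begin{equation}\label{eps}
0\le\epsilon\le\epsilon_0,\qquad\epsilon\le9\epsilon_0(1-s)
\end{equation}
at every frequency.

\emph{Step 2: a family of operators.} Define
\begin{equation}
K=\frac{3+\epsilon_0}{1-\epsilon_0},\qquad
J=\frac{1+3\epsilon_0}{1-\epsilon_0}.
\end{equation}
Then $K+J=(K+1)(1+\epsilon_0)$ and
$1/J-1/K\ge(1-\epsilon_0)^2/8=9\theta_0$. It follows that
\begin{equation}\label{det}
(1-J\sigma)(1+K\sigma)\ge1\quad\text{for }0\le\sigma\le9\theta_0 .
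\end{equation}
Pair each data spin with a reference qubit, which we write first. Call an
operator on the pair \emph{admissible} if it has one of two forms. The first is
\begin{equation}
M(\theta,\Phi)=(1+K\theta)I-(K+1)\theta\,\Phi,
\end{equation}
where $0\le\theta\le\theta_0$ and $\Phi$ projects onto a maximally entangled
state. The second is $D\otimes I$, with $D>0$ and $\det D\ge1$. Admissible
operators are positive, and rotations of the spin preserve admissibility.

We claim that for each admissible $M$ and each photon mode there are a
measurement of the reservoir, with loss operators $L_e$ on the spin, and
admissible operators $M_e$, such that
\begin{equation}\label{mono}
A^\dagger MA+\sum_eL_e^\dagger M_eL_e\le M .
\end{equation}
For the second form, take $M_e=M$. For the first, choose the basis of the
reference so that $\Phi$ projects onto $(\ket{00}+\ket{11})/\sqrt2$, and let
$\Pi=\pr{00}+\pr{11}$. The operator
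$\ell^{-1/2}(\Phi-A^\dagger\Phi A)\ell^{-1/2}$ is supported on $\Pi$. Its
diagonal entries there are $1/2$ and its off-diagonal entries have modulus
$d/2$. Its eigenvalues are thus $1+\epsilon$ and $-\epsilon$, and the larger one
belongs to a maximally entangled projector $\Phi'\le\Pi$. Therefore
\begin{gather}
M-A^\dagger MA\ge\ell^{1/2}B\,\ell^{1/2},\nonumber\\
B=(1+K\theta)I-(K+1)(1+\epsilon)\theta\,\Phi' .\label{B}
\end{gather}

In a suitable orthonormal basis, the two reservoir states are
$\sqrt s\,e^{i\varphi_b}\ket{?}+\sqrt{1-s}\,\ket b$ for $b=0,1$. Measuring in
this basis, as in unambiguous discrimination, gives
\begin{equation}
L_?=\sqrt s\,V\ell^{1/2},\qquad L_b=\sqrt{1-s}\,\pr b\,\ell^{1/2},
\end{equation}
with $V$ a diagonal unitary. Put
\begin{gather}
r=\max\{\epsilon/\epsilon_0,\,1-s\},\nonumber\\
\theta'=\frac{(1-r)\theta}{s},\qquad\sigma=\frac{r\theta}{1-s}.
\end{gather}
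By Eq.~(\ref{eps}), $0\le\theta'\le\theta$ and $\sigma\le9\theta_0$. Choose
$M_?=M(\theta',V\Phi'V^\dagger)$ and $M_b=D_b\otimes I$, where
\begin{equation}\label{Db}
D_b=(1-J\sigma)\pr b+(1+K\sigma)\pr{\bar b}.
\end{equation}
These are admissible by Eq.~(\ref{det}). Then
$\sum_eL_e^\dagger M_eL_e=\ell^{1/2}B'\ell^{1/2}$, with
\begin{align}
B'&=(1+K\theta)I-(K+1)(1-r)\theta\,\Phi'-(K+J)r\theta\,\Pi\nonumber\\
&\le(1+K\theta)I-(K+1)(1+r\epsilon_0)\theta\,\Phi'\le B .
\end{align}
Together with Eq.~(\ref{B}), this proves Eq.~(\ref{mono}).

A projective measurement of the spin obeys the same inequality, with $A=0$ and
$L_b=\pr b$. For the first form of $M$, take Eq.~(\ref{Db}) with
$\sigma=\theta$, so that
$\sum_bD_b\otimes\pr b=(1+K\theta)I-(K+J)\theta\,\Pi\le M$.

\emph{Step 3: a quantity that cannot increase.} Start each pair in
$(\ket{00}+\ket{11})/\sqrt2$. A history $h$ records all measurement results,
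together with the mode of each lost photon and the outcome $e$. These fictitious
reservoir measurements do not affect the statistics of the analyzer. Let
$\ket{\Gamma_h}$ be the unnormalized state of the references, the data spins and
the purified apparatus. We assign admissible operators $M_{jh}$ to the first $n$
pairs and define
\begin{equation}
{\cal V}=\sum_h\bra{\Gamma_h}M_{1h}\otimes\cdots\otimes M_{nh}\ket{\Gamma_h}.
\end{equation}
Initially each $M_{jh}$ is $M(\theta_0,\Phi)$, with $\Phi$ the initial state of
the pair, and ${\cal V}=(1-\theta_0)^n$.

Operations that do not touch the first $n$ spins preserve ${\cal V}$. So does a
rotation of spin $j$, if we rotate $M_{jh}$ with it. For a scattering at spin
$j$, decompose $\ket{\Gamma_h}$ according to the mode entering that cavity,
including the component in which no photon enters. When no photon is lost, these
components stay orthogonal in the apparatus, and we keep $M_{jh}$. After a loss
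we replace it by the corresponding $M_e$. The other tensor factors are positive,
so Eq.~(\ref{mono}), applied to each mode, shows that ${\cal V}$ does not
increase. A photon spread over several cavities is treated one cavity at a time.
Spin measurements are treated like losses.

\emph{Step 4: the final value.} After the analyzer has finished, measure all
data spins. Each product in ${\cal V}$ now has the form
$G=D_1\otimes\cdots\otimes D_n$ and acts only on the references. We show that,
for every GHZ state $\ket\Psi$ of the $N$ references,
\begin{equation}\label{wit}
G\ge2\pr\Psi-I .
\end{equation}
We may rescale so that $\det D_j=1$, as this only decreases $G$. Then
$G^{-1}=Y^{\otimes n}G^{\mathsf T}Y^{\otimes n}$, the spin-flip identity behind
the entanglement monotones of Refs.~\cite{Wong,Verstraete}. The reduced state of
$\ket\Psi$ on the first $n$ qubits is real. It also commutes with
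$Y^{\otimes n}$, since it is either a GHZ state of an even number of qubits or
an equal mixture of two complementary strings. Hence $(I+G)^{-1}$ and
$(I+G^{-1})^{-1}$ have the same expectation value in $\ket\Psi$. Their sum is
$I$, so this value is $1/2$. The Cauchy-Schwarz inequality now gives
$|\langle\Psi|v\rangle|^2\le\frac12\bra v(I+G)\ket v$ for every $\ket v$, which
is Eq.~(\ref{wit}).

The GHZ vectors are real, so measuring the references in the GHZ basis prepares
the data spins in the same, uniformly random, GHZ state. This measurement
commutes with the whole protocol. If $\ket{\Psi_h}$ is the answer given in
history $h$, then
\begin{equation}
P_{\rm r}-P_{\rm w}=\sum_{h\ \text{answered}}
\bra{\Gamma_h}\big(2\pr{\Psi_h}-I\big)\ket{\Gamma_h}\le{\cal V}.
\end{equation}
This proves Eq.~(\ref{converse}).

Below $C_*$, an error-free analyzer thus has an exponentially small success
probability. One that always answers is right with probability at most
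$\frac12+\frac12(1-\theta_0)^n$, while $\frac12$ is already reached by measuring
each spin in the $Z$ basis and guessing the sign.

\section{Discussion and summary}

For a sense of scale, take $C=90$, so that $\eta=0.81$, and ideal optics. With
three spins, the two-probe scheme of Sec.~\ref{three} succeeds with probability
$0.83$. The probability of surviving seven scatterings, the number used in
Ref.~\cite{Wei}, is $\eta^7\approx0.23$. With $N=20$ and $T=10$,
Eqs.~(\ref{rec}) and (\ref{deltaT}) give $\delta_T\approx1/474$, so the success
probability is about $0.96$ when enough attempts are allowed. This is to be
compared with $\eta^{3N-2}\approx5\times10^{-6}$, and with $\nu^N\approx0.11$ for
surviving just one optimal router per spin. At the same $C$, Eqs.~(\ref{lossy})
and (\ref{cond}) show that an optical efficiency $\xi\ge0.75$ is enough for
arbitrarily small failure, without any stored photons.

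These results do not conflict with the limits of Refs.~\cite{MM,Budget}, which
bound the probability that the photon survives. Our photons are lost at the
usual rate, but a loss after round 0 does no harm. The transfer is also useful
beyond GHZ-state analysis. One can apply a circuit to the transferred qubits,
copy each output onto a data spin, and measure that output in the $X$ basis.
Under Eq.~(\ref{cond}), this gives exact gates on bare spins with an arbitrarily
small heralded failure probability.

The price is a large, although polynomial, number of auxiliary spins, which must
stay coherent throughout. We have not treated spin decoherence, imperfect
selection rules, finite bandwidth or dark counts. With lossy optics,
Eq.~(\ref{cond}) is shown to be sufficient, not necessary. The constant
$\theta_0$ is not optimized, and the bound does not cover direct spin-spin
couplings or control applied while a photon is inside a cavity.

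In summary, within the single-photon scattering model with ideal external
optics, and for every $N\ge2$, complete nondestructive analysis of $N$-electron
GHZ states can be made arbitrarily close to deterministic if and only if
$g^2/(\kappa_s\gamma)\ge4+3\sqrt2$.

\end{document}
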